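\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title{Sharp long-time asymptotics of the Yamabe flow on asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the Yamabe flow on an asymptotically flat manifold of any order $\tau>0$, for each sign of the Yamabe constant $Y$. If $Y>0$, the flow converges in weighted H\"older spaces, and we find the optimal rate for every weight. If $Y\leq0$, we find its profile uniformly on the whole manifold: a growing compact piece is joined to the end by a Schwarzschild neck. When $Y=0$ the conformal factor grows like an explicit multiple of $t^{\frac{n-2}{n+2}}$. We also show that the flow is unique without any condition at infinity, and that it preserves the ADM mass in every dimension.
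\end{abstract}

\section{Introduction}

This article concerns the behavior as $t\to\infty$ of the Yamabe flow
\begin{align}\label{flow}
\begin{cases}
\partial_t g=-R_g\,g,\\
g(0)=g_0,
\end{cases}
\end{align}
on an asymptotically flat (AF) manifold $(M^n,g_0)$, $n\geq3$. We write $g(t)=u(t)^{\frac4{n-2}}g_0$. The flow was introduced by Hamilton \cite{Ham}, and its convergence on closed manifolds was studied by Ye, Schwetlick--Struwe and Brendle \cite{Ye,SS,Br5,Br7}.

In the AF setting, Cheng--Zhu \cite{CZ} constructed a solution for short time and showed that it stays asymptotically flat. Chen--Wang \cite{CW} and Ma \cite{Ma} showed that it exists for all time. Its limiting behavior depends on the sign of the Yamabe constant $Y=Y(M,[g_0])$. Chen--Wang proved that the flow converges to the scalar flat AF metric $g_\infty\in[g_0]$ if $Y>0$, and diverges if $Y\leq0$. They obtained weighted convergence, at a rate $t^{-\delta_0}$ with $\delta_0>0$ unspecified, when the order of asymptotic flatness satisfies $\tau>1$, or when $n=3$, $\tau>\frac12$ and $0\leq R_{g_0}\in L^1$ \cite[Theorems 1.2--1.4]{CW}.

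The divergent case was taken up by Carron--Chen--Wang \cite[Theorems A--C]{CCW}. For $Y<0$ they proved that $t^{-\frac{n-2}4}u$ converges locally to the solution of the Yamabe problem on the one-point compactification of $M$. For $Y=0$ they proved that $u=o(t^{\frac{n-2}4})$, and that $u/\max_Ku$ converges locally for each compact $K$. These results do not give the growth rate when $Y=0$. For either sign, they do not describe the transition between the region where $u$ is large and the end, where $u\to1$.

We give the sharp asymptotics in all three cases, with no assumption beyond asymptotic flatness.

\subsection{Main results}

Throughout, $(M^n,g_0)$ is a connected $C^{k+\alpha}_{-\tau}$ AF manifold with one end, where $k\geq2$, $0<\alpha<1$ and $\tau>0$. The function $r\geq1$ equals $|x|$ near infinity; see Section \ref{prelim}. We let $\omega$ be the area of the unit sphere $S^{n-1}$ and put
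\[
\tau_0=\min\{\tau,n-2\}.
\]
When $Y>0$ we write $g_\infty=u_\infty^{\frac4{n-2}}g_0$, with $u_\infty\to1$ at infinity.

\begin{Thm}\label{Tpos}
If $Y>0$, then $g_\infty$ is $C^{k+\alpha}_{-\tau_0}$ AF, and for all $0\leq\tau'\leq\tau_0$ and $t\geq0$,
\begin{equation}\label{posrate}
\|g(t)-g_\infty\|_{C^{k+\alpha}_{-\tau'}}\leq C(1+t)^{-\frac{\tau_0-\tau'}2}.
\end{equation}
The rate is optimal. For every $n$ and $\tau$ there is an initial metric for which the reverse inequality holds for large $t$, with another constant, even for the $C^0_{-\tau'}$ norm.
\end{Thm}

Now let $Y\leq0$. There is a positive function $\phi$ with $r^{n-2}\phi\to1$ such that $\bar g=\phi^{\frac4{n-2}}g_0$ has constant scalar curvature $\bar R$, of the same sign as $Y$. This is the compactified metric of \cite{CCW}, with a particular normalization. Define
\begin{equation}\label{Adef}
A(t)=\begin{cases}
\big(|\bar R|\,t\big)^{\frac{n-2}4},&Y<0,\\[1mm]
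\left(\dfrac{(n-1)(n+2)\,\omega}{\operatorname{Vol}(M,\bar g)}\,t\right)^{\frac{n-2}{n+2}},&Y=0,
\end{cases}
\end{equation}
and
\[
d_*=\begin{cases}
\min\{\frac\tau2,\frac{n-2}4,\frac12\},&Y<0,\\[1mm]
\min\{\frac\tau2,\frac{n-2}{n+2}\},&Y=0.
\end{cases}
\]
We call a positive $v\in C^{k+\alpha}_{loc}(M)$ an \emph{end factor} if $v\to1$ at infinity and $v^{\frac4{n-2}}g_0$ is scalar flat outside a compact set. End factors always exist.

\begin{Thm}\label{Tneg}
If $Y\leq0$, then for every end factor $v$ and every $0<d<d_*$,
\begin{equation}\label{negrate}
\left\|\frac{u(t)}{v+A(t)\phi}-1\right\|_{C^{k+\alpha}_0(M)}=O(t^{-d})\quad\text{as }t\to\infty.
\end{equation}
In particular $u(t)/(1+A(t)\phi)\to1$ uniformly on $M$.

The number $d_*$ cannot be increased. If $d>d_*$, then $[g_0]$ contains a $C^{k+\alpha}_{-\tau}$ AF metric with an end factor for which \eqref{negrate} fails, even in $L^\infty$.
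\end{Thm}

We do not decide whether \eqref{negrate} holds at $d=d_*$. Since the estimate is uniform on $M$, it determines the geometry of the flow at every scale. The next statement quantifies the divergence found in \cite[Theorem 1.2(2)]{CW}. We write $f\asymp h$ if $C^{-1}h\leq f\leq Ch$.

\begin{Cor}\label{Cgeom}
Let $Y\leq0$ and $\ell(t)=A(t)^{\frac1{n-2}}$. As $t\to\infty$:
\begin{enumerate}[(1)]
\item $u(t)/A(t)\to\phi$ uniformly on $M$.
\item In the coordinates $y=x/\ell(t)$, the metrics $\ell(t)^{-2}g(t)$ converge in $C^{k+\alpha}_{loc}(\mb R^n\setminus\{0\})$ to the Schwarzschild metric $(1+|y|^{2-n})^{\frac4{n-2}}|dy|^2$.
\item $\sup_M|\mathrm{Rm}_{g(t)}|\asymp\ell(t)^{-2}$. This is of order $t^{-\frac12}$ if $Y<0$, and $t^{-\frac2{n+2}}$ if $Y=0$.
\item The best constant in $\|f\|^2_{L^{2n/(n-2)}}\leq C_{g(t)}\|\nabla f\|^2_{L^2}$, $f\in C_c^\infty(M)$, with norms taken in $g(t)$, satisfies $C_{g(t)}\asymp A(t)$.
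\end{enumerate}
\end{Cor}

Thus $t\sup|\mathrm{Rm}|\to\infty$ for every AF metric with $Y\leq0$. Part (1) also shows that for large $t$ the maximum of $u$ is attained in a fixed compact set, a point left open in the remark after \cite[Theorem C]{CCW}.

The works above treat the solution constructed in \cite{CZ}. This is no restriction, as the next theorem shows. The theorem also concerns the ADM mass $m$, which was known to be constant when $n\leq5$ or $\tau>n-3$; see \cite{CZ,Ma} and \cite[Corollary 1.5]{CW}.

\begin{Thm}\label{Tmass}
Any two classical solutions of \eqref{flow} on $M\times[0,T]$ coincide, with no assumption of completeness or boundedness. If $\tau>\frac{n-2}2$ and $R_{g_0}\in L^1$, then $R_{g(t)}\in L^1$ and $m(g(t))=m(g_0)$ for all $t$.
\end{Thm}

When $Y>0$ the mass can still drop in the limit. The amount of the drop is the coefficient of the leading term of the flow.

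\begin{Thm}\label{Tlead}
Suppose $Y>0$ and $R_{g_0}\in L^1$, and let $\mathfrak m=\frac1{2(n-1)\omega}\int R_{g_0}u_\infty\,dV_{g_0}$. Then, uniformly on $M$,
\[
\frac{u(t)}{u_\infty}=1+\frac{(n-2)\omega}2\,\mathfrak m\int_{(n-1)t}^\infty\frac{e^{-r^2/4s}}{(4\pi s)^{n/2}}\,ds+o\big(t^{-\frac{n-2}2}\big).
\]
If $\tau>\frac{n-2}2$, then $\mathfrak m=m(g_0)-m(g_\infty)$.
\end{Thm}

\subsection{The main technical estimates}

The convergence proof in \cite{CW} goes through integral estimates and Moser iteration for the scalar curvature. We estimate $u$ directly, by barriers. Theorems \ref{Tpos} and \ref{Tneg} follow from the two pointwise bounds below by Schauder theory.

\begin{Prop}\label{Ppos}
If $Y>0$, then $|u-u_\infty|\leq C(r^2+t)^{-\tau_0/2}$ on $M\times[0,\infty)$.
\end{Prop}

\begin{Prop}\label{Pneg}
If $Y\leq0$, $v$ is an end factor and $0<d<d_*$, then
\[
|u-v-A\phi|\leq Ct^{-d}(v+A\phi)\quad\text{on }M\times[1,\infty).
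\]
\end{Prop}

For the first bound we use $g_\infty$ as background metric, as in \cite[Section 3]{CW}. The barriers are heat evolutions of superharmonic functions, run at suitably chosen speeds.

For the second, Carron--Chen--Wang already used the exact solution $A\phi$ as a lower barrier when $Y<0$. When $Y=0$ the function $\phi$ is stationary, and the growth comes instead from a flux at infinity. Formally, Green's formula shows that $\int(u^{\frac{n+2}{n-2}}-1)\phi$ increases at the constant rate $(n-1)(n+2)\omega$, and substituting $u\approx A\phi$ gives \eqref{Adef}. Our barriers capture this flux through a bounded function $\psi$, whose conformal Laplacian is a multiple of $\phi^{\frac{n+2}{n-2}}$.

\subsection{Organization of the article}

Section \ref{prelim} collects the basic tools and proves Theorem \ref{Tmass}. Section \ref{bounds} constructs the barriers and proves Propositions \ref{Ppos} and \ref{Pneg}. Section \ref{conv} proves the remaining results, including the optimality statements. The appendices contain the elliptic and heat kernel facts that we use.

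\section{Preliminaries}\label{prelim}

Put $N=\frac{n+2}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$, $V=c_nR_{g_0}$ and $L=-\Delta_{g_0}+V$. The metric $U^{\frac4{n-2}}g_0$ has scalar curvature $c_n^{-1}U^{-N}LU$. Hence \eqref{flow} is the equation $\cP[u]=0$, $u(0)=1$, where
\[
\cP[U]=U^{N-1}\partial_tU+(n-1)LU.
\]
The Yamabe constant is
\[
Y=c_n^{-1}\inf\Big\{\int|\nabla f|^2+Vf^2:\ f\in C_c^\infty(M),\ \|f\|_{L^{N+1}}=1\Big\}.
\]
Unless stated otherwise, integrals and derivatives refer to $g_0$. The constants $c,C>0$ are independent of $x$ and $t$. We fix a smooth cutoff $\chi:\mb R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\subsection{Analytic preliminaries}

Outside a compact set, $M$ is identified with the exterior of a ball in $\mb R^n$. Fix a smooth metric $\hat g$ which is Euclidean near infinity, and a smooth function $r\geq1$ which equals $|x|$ there. Let $B_x$ be the $\hat g$-ball about $x$ whose radius is a small fixed multiple of $r(x)$. Let $|z|_x$ be the $C^{k+\alpha}(B_x)$ norm of $z$ in the rescaled metric $r(x)^{-2}\hat g$. For $\beta\leq0$ we set
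\[
\|z\|_{C^{k+\alpha}_\beta}=\sup_x r(x)^{-\beta}|z|_x ,
\]
which is equivalent to the norm in \cite{CW}. Tensors are measured through their components. The metric $g_0$ is $C^{k+\alpha}_{-\tau}$ AF if $g_0-\hat g\in C^{k+\alpha}_{-\tau}$. In that case $V\in C^{k-2+\alpha}_{-2-\tau}$, and for each $0<s<n-2$,
\begin{equation}\label{power}
Lr^{-s}\geq c\,r^{-2-s}\quad\text{outside a compact set.}
\end{equation}

\subsection{Existence, comparison and regularity}

By \cite{CZ} and \cite[Theorem 1.1]{CW}, there is a solution $u$ on $M\times[0,\infty)$ with the following properties. On each finite time interval, $u$, $1/u$ and the curvature are bounded, and so $\partial_tu=-\frac{n-2}4R_gu$ is bounded. Moreover $u(t)-1\in C^{k+\alpha}_{-\sigma}$ for each $t$ and each $0<\sigma<\tau_0$. From now on $u$ denotes this solution.

\begin{Lem}\label{comp}
Let $U$ be a $C^{2,1}$ function on a space-time domain, with $U$ and $1/U$ bounded on finite time intervals. If $\cP[U]\geq0$, and $U\geq u$ on the parabolic boundary, then $U\geq u$. The same holds with all inequalities reversed, and for time translates of $u$.
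\end{Lem}

\begin{proof}
The difference $z=U-u$ satisfies $U^{N-1}\partial_tz+(n-1)Lz+qz=\cP[U]$, where $q=\partial_tu\,(U^{N-1}-u^{N-1})/(U-u)$ is bounded on finite time intervals. Since $z$ is bounded, the linear maximum principle applies to $z+\epsilon e^{Ct}r$. Let $\epsilon\to0$.
\end{proof}

We use parabolic regularity in the following scale invariant form. Fix $x$, $t_0$, a small $\delta>0$ and a number $\bar u\geq1$. Let $\rho=r(x)$ and
\[
Q=2B_x\times\big([t_0-\delta\rho^2\bar u^{N-1},t_0]\cap[0,\infty)\big).
\]
Suppose that $u\asymp\bar u$ on $Q$, and that $\bar u=1$ if $Q$ meets $\{t=0\}$. Measure length in units of $\rho$ and time in units of $\rho^2\bar u^{N-1}$. The equation for $u/\bar u$ is then uniformly parabolic. By the Krylov--Safonov and Schauder estimates \cite[Chapters IV and VII]{Lie}, $u/\bar u$ is bounded in the parabolic $C^{k+\alpha}$ norm on smaller cylinders. Consequently, if
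\[
u^{N-1}\partial_tz+(n-1)Lz+qz=F,
\]
and $\rho^2q$ is bounded in the rescaled $C^{k-2+\alpha}$ norm on those cylinders, then
\begin{equation}\label{schauder}
|z(t_0)|_x\leq C\Big(\sup_Q|z|+\rho^2\|F\|_{C^{k-2+\alpha}(Q)}+\|z(0)\|_{C^{k+\alpha}(2B_x)}\Big).
\end{equation}
All norms here are rescaled, and the last term is omitted if $Q$ does not meet $\{t=0\}$.

\subsection{Uniqueness and the mass}

The next lemma adapts the cutoff argument of Herrero--Pierre \cite{HP} for the fast diffusion equation on $\mb R^n$.

\begin{Lem}\label{L1}
For each $T$ there is a constant $C_T$ such that, for every positive $C^{2,1}$ function $U$ on $M\times[0,T]$ and every $t\leq T$,
\[
\int|u^N-U^N|(t)\leq C_T\Big(\int|u^N-U^N|(0)+\int_0^t\!\!\int|\cP[U]|\Big).
\]
\end{Lem}

\begin{proof}
Let $D=|u^N-U^N|$ and $z=|u-U|$. Then $z^N\leq D$, and $z\leq u^{1-N}D\leq CD$. Kato's inequality gives, weakly,
\[
\partial_tD\leq N(n-1)(\Delta z+|V|z)+N|\cP[U]|.
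\]
Test with $\zeta=\chi(r/\Lambda)^pe^{-\epsilon r}$, where $p=\frac{n+2}2$, $\Lambda\geq1$ and $0<\epsilon\leq1$. We have $|\Delta\zeta|\leq C\zeta+C\chi^{p-2}e^{-\epsilon r}1_{\{r\geq\Lambda\}}$. Since $p-2=p/N$, we also have $z\chi^{p-2}\leq(D\chi^p)^{1/N}\leq D\chi^p+1$. Therefore
\[
\frac d{dt}\int D\zeta\leq C\int D\zeta+C\int_{\{r\geq\Lambda\}}e^{-\epsilon r}+N\int|\cP[U]|,
\]
with $C$ independent of $\Lambda$ and $\epsilon$. Apply Gronwall's inequality, let $\Lambda\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmass}]
Every solution of \eqref{flow} is conformal to $g_0$, so uniqueness follows from Lemma \ref{L1}.

Suppose $V\in L^1$. Taking $U=1$ gives $\int|u^N-1|(t)\leq Ct$ on finite time intervals, so $u(t)-1\in L^1$. Taking $U=u(\cdot,\cdot+h)$ then gives $\int|u^N(t+h)-u^N(t)|\leq Ch$. By Fatou's lemma $\partial_tu^N\in L^1$. Hence $R_{g(t)}$ and $\Delta u(t)$ are integrable.

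We use the standard normalization of the mass. If $U>0$, $U-1\in C^2_{-\sigma}$ with $\sigma>\frac{n-2}2$, and $\Delta U\in L^1$, then the definition of $m$ and the divergence theorem give
\begin{equation}\label{massconf}
m\big(U^{\frac4{n-2}}g_0\big)=m(g_0)-\frac2{(n-2)\omega}\int\Delta U.
\end{equation}
Since $u(t)-1\in L^1$, we have $\int\Delta u=\lim_{\Lambda\to\infty}\int(u-1)\,\Delta\big(\chi(r/\Lambda)\big)=0$.
\end{proof}

\section{Bounds on the conformal factor}\label{bounds}

\subsection{Conformal deformations}

The following proposition is proved in Appendix \ref{elliptic}. Part (1) for $\tau<n-2$ is due to Cantor--Brill and Maxwell \cite{CB,Max}, in the H\"older form of \cite[Proposition 3.2]{CW}. The existence of $\phi$, with $\phi\asymp r^{2-n}$, is in \cite{CCW}.

\begin{Prop}\label{ell}
\begin{enumerate}[(1)]
\item If $Y>0$, there is $u_\infty>0$ with $Lu_\infty=0$ and $u_\infty-1\in C^{k+\alpha}_{-\tau_0}$.
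\item End factors exist. Each satisfies $v-1\in C^{k+\alpha}_{-\sigma}$ whenever $0<\sigma\leq\tau$ and $\sigma<n-2$.
\item If $Y\leq0$, there are $\phi>0$, $\mu\geq0$ and $\epsilon>0$ with $L\phi=-\mu\phi^N$ and $\phi-r^{2-n}\in C^{k+\alpha}_{2-n-\epsilon}$. Moreover $\mu=0$ if and only if $Y=0$.
\item If $Y\leq0$ and $v$ is an end factor, there is $\psi>0$ with $\psi-v\in C^{k+\alpha}_{2-n}$ and $-L\psi\asymp\phi^N$. If $Y=0$, it can be chosen so that
\[
-L\psi=\lambda\phi^N,\qquad\lambda=(n-2)\omega\Big/\int\phi^{N+1}.
\]
\end{enumerate}
\end{Prop}

\subsection{The case $Y>0$}\label{secpos}

Let $w=u/u_\infty$ and let $\Delta_\infty$ be the Laplacian of $g_\infty$. By conformal covariance,
\begin{equation}\label{weq}
\partial_tw=(n-1)w^{1-N}\Delta_\infty w,\qquad w(0)=1/u_\infty.
\end{equation}
Comparison with constant multiples of $u_\infty$ gives $w\asymp1$. Define $\theta_\pm$ by $\theta_\pm(0)=0$ and
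\[
\theta_-'(t)=(n-1)\inf_Mw(t)^{1-N},\qquad\theta_+'(t)=(n-1)\sup_Mw(t)^{1-N}.
\]
Then $\theta_\pm(t)\asymp t$. Let $P_s$ be the heat semigroup of $g_\infty$. For a H\"older continuous function $f$ with $|f|\leq Cr^{-2-\tau_0}$, put
\[
H_f(\cdot,\theta)=\int_\theta^\infty P_sf\,ds.
\]
This function is bounded, and $\partial_\theta H_f=\Delta_\infty H_f=-P_\theta f$.

\begin{Lem}\label{clock}
If $f\geq0$, then $H_f(\cdot,\theta_-(t))$ is a supersolution, and $H_f(\cdot,\theta_+(t))$ is a subsolution, of the linear equation $\partial_tz=(n-1)w^{1-N}\Delta_\infty z$.
\end{Lem}

\begin{proof}
We have
\[
\big(\partial_t-(n-1)w^{1-N}\Delta_\infty\big)H_f(\cdot,\theta_\pm)=\big((n-1)w^{1-N}-\theta_\pm'\big)P_{\theta_\pm}f,
\]
and $P_{\theta_\pm}f\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ppos}]
Let $f_0=r^{-2-\tau_0}$ if $\tau_0<n-2$, and $f_0=r^{-n-1}$ if $\tau_0=n-2$. The Gaussian bounds \eqref{gauss} give
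\begin{equation}\label{Hsize}
H_{f_0}(x,\theta)\asymp\int\frac{f_0(y)\,dV_{g_\infty}(y)}{(\dist(x,y)^2+\theta)^{\frac{n-2}2}}\asymp(r(x)^2+\theta)^{-\frac{\tau_0}2}.
\end{equation}
By Proposition \ref{ell}(1), $|w(0)-1|\leq CH_{f_0}(\cdot,0)$. The function $w-1$ solves the linear equation in Lemma \ref{clock}. The maximum principle therefore gives $|w-1|\leq CH_{f_0}(\cdot,\theta_-(t))$.
\end{proof}

\subsection{The case $Y\leq0$}\label{secneg}

Fix an end factor $v$, and take $\phi,\mu,\psi$ from Proposition \ref{ell}. Then $\mu=c_n|\bar R|$, $\phi\asymp r^{2-n}$ and $\psi\asymp1$. Set $\lambda=0$ when $Y<0$, and let $S(a)=\mu a+\lambda$. For $a\geq0$ we have
\begin{equation}\label{LW}
S(a)\phi^N\leq-L(a\phi+\psi)\leq(S(a)+C\mu)\phi^N.
\end{equation}
The function in \eqref{Adef} has the form $A=(c_0t)^\gamma$, with $\gamma=\frac{n-2}4$ if $Y<0$ and $\gamma=\frac{n-2}{n+2}$ if $Y=0$. In both cases it solves
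\begin{equation}\label{Aode}
A^{N-1}A'=(n-1)S(A).
\end{equation}
Put $W=A\phi+\psi$ and $\ell=A^{\frac1{n-2}}$, so that $W\asymp1+(\ell/r)^{n-2}$ and $A^{N-1}=\ell^4$.

Fix $0<d<d_*$, and put $\eta=\frac14(d_*-d)$ and $\sigma=2d+6\eta$. Note that $d_*<1$, $d_*\leq\gamma\leq\frac{n-2}4$ and $\sigma<2d_*\leq\tau_0$.

We begin with the upper bound, for which a single global barrier suffices.

\begin{Lem}\label{upper}
There is an increasing function $a$ on $[0,\infty)$, with $a(t)\leq(1+Ct^{-d})A(t)$ for $t\geq1$, such that
\[
u\leq a\phi+\psi+C(r^2+t)^{-\sigma/2}\quad\text{on }M\times[0,\infty).
\]
\end{Lem}

\begin{proof}
For $0<\theta\leq1$ let $F=(r^2+\theta t)^{-\sigma/2}$ and $G=(r^2+\theta t)^{-1-\sigma/2}$. Near infinity, the Euclidean Laplacian $\Delta_0$ satisfies $-\Delta_0F\geq\sigma(n-2-\sigma)G$. Also $|\nabla F|\leq CrG$ and $|\nabla^2F|\leq CG$. Expand
\[
L(\psi F)=FL\psi-\psi\Delta F-2\langle\nabla\psi,\nabla F\rangle,
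\]
and absorb the errors on a fixed compact set into a multiple of $\phi^N$. This gives
\begin{equation}\label{LF}
L(\psi F)\geq cG-C(1+\theta t)^{-\sigma/2}\phi^N\quad\text{on }M,
\end{equation}
with constants independent of $\theta$.

Choose $K$ so that $\psi(1+Kr^{-\sigma})\geq1$. Let $U=a(t)\phi+\psi(1+KF)$, where $a\geq1$ is increasing. Then $U(0)\geq1$, and
\[
(a\phi)^{N-1}\leq U^{N-1}\leq C\big(1+(a\phi)^N\big),
\]
with $C$ independent of $\theta$ and $a$. Since $\partial_tF=-\frac{\sigma\theta}2G$,
\[
U^{N-1}\partial_tU\geq a^{N-1}a'\phi^N-C\theta G-C\theta(1+\theta t)^{-1-\sigma/2}a^N\phi^N.
\]
Fix $\theta$ so small that $C\theta G$ is absorbed by the positive term coming from \eqref{LF}. By \eqref{LW}, we then have $\cP[U]\geq0$ if $a$ solves
\[
a^{N-1}a'=(n-1)S(a)+C\mu+C(1+t)^{-\sigma/2}+C(1+t)^{-1-\sigma/2}a^N,\qquad a(0)=1,
\]
with $C$ large. Lemma \ref{comp} gives $u\leq U$.

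It remains to estimate $a$. In terms of $y=a^{1/\gamma}$, the equation implies
\[
c_0\leq y'\leq c_0+C\mu y^{-\gamma}+C(1+t)^{-\sigma/2}+C(1+t)^{-1-\sigma/2}y.
\]
The coefficient of $y$ is integrable. Hence the solution is global and $y\asymp1+t$. Substituting this back gives $y'\leq c_0+C(1+t)^{-d}$. Therefore $y\leq c_0t(1+Ct^{-d})$ for $t\geq1$.
\end{proof}

The lower bound takes two steps. The first is a rough estimate.

\begin{Lem}\label{rough}
We have $u\geq1-Cr^{-\sigma}$ on $M\times[0,\infty)$, and $u(t)\to\infty$ uniformly on compact sets.
\end{Lem}

\begin{proof}
Let $a'=a^{2-2N}$ with $a(0)=1$, so that $a\to\infty$. Put $U=\epsilon\big(a\phi+(1+a^{-1})\psi\big)$. Then
\[
-LU\geq c\epsilon\phi^N,\qquad\partial_tU=\epsilon a'(\phi-a^{-2}\psi).
\]
Where $\partial_tU\leq0$, we have $\cP[U]\leq0$. Elsewhere $\psi<a^2\phi$, so $U\leq3\epsilon a^2\phi$ and $U^{N-1}\partial_tU\leq3^{N-1}\epsilon^N\phi^N$. Thus for small $\epsilon$ we have $\cP[U]\leq0$ everywhere and $U(0)\leq1$. Lemma \ref{comp} gives $u\geq U$. This proves the second assertion, and shows that $u\geq c_1$ for some $c_1\in(0,1)$.

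Since $\sigma<\tau$, \eqref{power} shows that $L(1-Kr^{-\sigma})\leq0$ outside a compact set that does not depend on $K\geq1$. Take $r_1$ large and $K=(1-c_1)r_1^\sigma$. Comparison on $\{r\geq r_1\}$ gives $u\geq1-Kr^{-\sigma}$ there. On the rest of $M$ this inequality follows from $u\geq c_1$.
\end{proof}

Next we estimate the error made by the profile inside the parabolic region.

\begin{Lem}\label{error}
Let $t$ be large, and suppose $a\asymp A$ and $0\leq a'\leq CA/t$. Put
\[
E_a=\big((a\phi+\psi)^{N-1}-(a\phi)^{N-1}\big)a'\phi.
\]
Then, for $r\leq2\sqrt t$,
\begin{equation}\label{Ebound}
E_a+\ell^4t^{-1}r^{-4}\leq C\big(t^{-d_*}r^{-2}+\mu r^{-4}\big).
\end{equation}
Moreover $\mu r^{-4d}\leq Ct^{-d}W$ on $M$.
\end{Lem}

\begin{proof}
If $Y<0$, then $\ell^4\asymp t$. If $Y=0$, then $\ell^4/t\asymp t^{-\gamma}$. This bounds the second term in \eqref{Ebound}.

For $r\leq\ell$ we have $E_a\leq Ct^{-1}(A\phi)^{N-1}\leq C\ell^4t^{-1}r^{-4}$. For $\ell\leq r\leq2\sqrt t$ we have $r^2E_a\leq Ct^{-1}r^2(\ell/r)^{n-2}$. The right side is monotone in $r$, so it is at most
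\[
C\max\big\{\ell^2t^{-1},\,At^{-\frac{n-2}2}\big\}\leq Ct^{-d_*}.
\]
Here we used that $\ell^2/t$ is of order $t^{-\frac12}$ if $Y<0$ and $t^{-\frac n{n+2}}$ if $Y=0$, and that $2\gamma\leq\frac{n-2}2$.

Finally, if $\mu>0$, then $4d<n-2$, so $W\geq c(\ell/r)^{4d}\geq ct^dr^{-4d}$.
\end{proof}

\begin{Lem}\label{lower}
We have $u\geq(1-Ct^{-d})W$ on $M\times[1,\infty)$.
\end{Lem}

\begin{proof}
Choose $b<\frac12$ so close to $\frac12$ that $b\sigma\geq d+2\eta$ and $(n-2)b-\gamma\geq d+2\eta$. Then, by Lemma \ref{rough}, for $t\geq1$ and every $t'\geq0$,
\begin{equation}\label{outer}
u(\cdot,t')\geq1-Ct^{-d-2\eta}\quad\text{and}\quad W(\cdot,t)\leq1+Ct^{-d-2\eta}\qquad\text{on }\{r\geq t^b\}.
\end{equation}
This proves the lemma in the region $r\geq t^b$.

On $\mathcal D=\{t\geq T_0,\ r\leq t^b\}$, with $T_0$ large, define
\[
U=a\phi+\psi-Z,\qquad a(t)=A(t-t^{1-d}),\qquad Z=t^{-d-\eta}r^{-\eta}+\mu r^{-4d}.
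\]
By Lemma \ref{error}, $(1-Ct^{-d})W\leq U\leq W$. In particular $U>0$. By \eqref{Aode},
\[
a^{N-1}a'=(n-1)S(a)\big(1-(1-d)t^{-d}\big).
\]
Using \eqref{LW} and $U\leq a\phi+\psi$, we obtain
\begin{equation}\label{PU}
\cP[U]\leq-(n-1)(1-d)t^{-d}S(a)\phi^N-(n-1)LZ+E_a+U^{N-1}|\partial_tZ|.
\end{equation}
We estimate the last three terms. By \eqref{power},
\begin{equation}\label{LZ}
LZ\geq c\big(t^{-d-\eta}r^{-2-\eta}+\mu r^{-2-4d}\big)-C(t^{-d-\eta}+\mu)\phi^N.
\end{equation}
Since $U^{N-1}\leq C(1+\ell^4r^{-4})$ and $r\leq t^b$, Lemma \ref{error} gives
\[
E_a+U^{N-1}|\partial_tZ|\leq C\big(t^{2b-1}+t^{-2\eta}\big)\,t^{-d-\eta}r^{-2-\eta}+C\mu r^{-4}.
\]
For large $T_0$, the first term on the right is absorbed by the first term of \eqref{LZ}. If $\mu>0$, then $4d<2$. So $C\mu r^{-4}$ is absorbed by the second term of \eqref{LZ} outside a fixed compact set, and on that set it is at most $C\mu\phi^N$. Thus \eqref{PU} becomes
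\[
\cP[U]\leq\big(-c\,t^{-d}S(a)+Ct^{-d-\eta}+C\mu\big)\phi^N.
\]
If $Y=0$, then $\mu=0$ and $S=\lambda>0$. If $Y<0$, then $t^{-d}S(a)\asymp t^{\gamma-d}\to\infty$. In both cases $\cP[U]\leq0$ on $\mathcal D$ for large $T_0$.

On the lateral boundary $r=t^b$ we have $Z\geq t^{-d-3\eta/2}$. After increasing $T_0$, \eqref{outer} therefore gives $U(\cdot,t)\leq u(\cdot,t')$ there, for every $t'\geq0$. Now fix $T_0$. By Lemma \ref{rough} there is $T_1\geq0$ with $u(\cdot,T_0+T_1)\geq U(\cdot,T_0)$ on the compact set $\{r\leq T_0^b\}$. Lemma \ref{comp} yields $u(x,t+T_1)\geq U(x,t)$ on $\mathcal D$.

Together with \eqref{outer}, this gives $u(\cdot,t+T_1)\geq(1-Ct^{-d})W(\cdot,t)$ on $M$ for $t\geq T_0$. Since $W(\cdot,t+T_1)\leq(1+C/t)W(\cdot,t)$, the lemma follows for large $t$. For bounded $t$ it holds after increasing $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pneg}]
Lemmas \ref{upper} and \ref{lower} give $|u-W|\leq Ct^{-d}W$. Also $|\psi-v|\leq C\phi\leq Ct^{-\gamma}W$, and $W\asymp v+A\phi$.
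\end{proof}

\section{Convergence of the Yamabe flow}\label{conv}

\subsection{Weighted convergence}

We first identify the leading term, since it supplies some of the examples needed for Theorem \ref{Tpos}.

\begin{proof}[Proof of Theorem \ref{Tlead}]
Let $f=-\Delta_\infty w(0)=Vu_\infty^{-N}$, and write $f=f_+-f_-$ with $f_\pm=\max\{\pm f,0\}$. The functions $w(0)-1$ and $H_f(\cdot,0)$ have the same Laplacian and tend to zero at infinity, so they are equal. Lemma \ref{clock} gives
\[
H_{f_+}(\cdot,\theta_+)-H_{f_-}(\cdot,\theta_-)\leq w-1\leq H_{f_+}(\cdot,\theta_-)-H_{f_-}(\cdot,\theta_+).
\]
By Proposition \ref{Ppos}, $w\to1$ uniformly, so $\theta_\pm(t)/t\to n-1$. Hence, by \eqref{gauss},
\[
|w-1-H_f(\cdot,(n-1)t)|\leq C\|f\|_{L^1}\,o(t)\,t^{-\frac n2}=o\big(t^{-\frac{n-2}2}\big).
\]
We have $\int f\,dV_{g_\infty}=\int Vu_\infty\,dV_{g_0}=\frac{(n-2)\omega}2\mathfrak m$. The expansion now follows by integrating \eqref{llt} over $s\geq(n-1)t$. The last assertion is \eqref{massconf} with $U=u_\infty$.
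\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpos}]
The function $z=u-u_\infty$ solves $u^{N-1}\partial_tz+(n-1)Lz=0$. Apply \eqref{schauder} with $\bar u=1$. On $Q$ we have $r^2+t\asymp\rho^2+t_0$, so $\sup_Q|z|\leq C(\rho^2+t_0)^{-\tau_0/2}$ by Proposition \ref{Ppos}. If $Q$ meets $\{t=0\}$, then $t_0\leq\rho^2$, and the initial term obeys the same bound by Proposition \ref{ell}(1). Thus
\[
r(x)^{\tau'}|z(t)|_x\leq Cr(x)^{\tau'}(r(x)^2+t)^{-\frac{\tau_0}2}\leq C(1+t)^{-\frac{\tau_0-\tau'}2},
\]
which gives \eqref{posrate}.

For optimality it suffices to find metrics with $|w-1|\geq ct^{-\tau_0/2}$ at $r=\sqrt t$, for large $t$.

If $\tau\leq n-2$, take any scalar flat $C^{k+\alpha}_{-\tau}$ AF metric $g_\infty$, and let $g_0=(1+H_{f_0}(\cdot,0))^{\frac4{n-2}}g_\infty$. This metric is $C^{k+\alpha}_{-\tau}$ AF by \eqref{Hsize} and elliptic Schauder estimates. Lemma \ref{clock} gives $w-1\geq H_{f_0}(\cdot,\theta_+)\geq c(r^2+t)^{-\tau/2}$.

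If $\tau>n-2$, let $g_0$ be a small, smooth, compactly supported perturbation of the Euclidean metric on $\mb R^n$ which is not locally conformally flat. Then $Y>0$ and $m(g_0)=0$. The metric $g_\infty$ is scalar flat but not flat, so $m(g_\infty)>0$ by the positive mass theorem for spin manifolds \cite{Wit,LP}. Thus $\mathfrak m\neq0$, and Theorem \ref{Tlead} gives the lower bound.
\end{proof}

\subsection{The blow-up profile}

\begin{proof}[Proof of \eqref{negrate}]
We keep the notation of Section \ref{secneg}. Since $\psi-v\in C^{k+\alpha}_{2-n}$, it suffices to prove that
\begin{equation}\label{goal}
|u(t_0)-W(t_0)|_x\leq Ct_0^{-d}\,W(x,t_0)
\end{equation}
for all $x$ and all large $t_0$. Let $\rho=r(x)$.

Suppose first that $\rho\geq\sqrt{t_0}$. Lemmas \ref{upper} and \ref{rough} give
\[
|u-1|\leq C\big(\rho^{-\sigma}+A(t_0)\rho^{2-n}\big)\leq Ct_0^{-d}\quad\text{on }2B_x\times[0,t_0].
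\]
Apply \eqref{schauder} to $z=u-1$, with $\bar u=1$, $F=-(n-1)V$ and $z(0)=0$. This gives $|u(t_0)-1|_x\leq Ct_0^{-d}$. The same bound holds for $|W(t_0)-1|_x$, so \eqref{goal} follows.

Suppose now that $\rho\leq\sqrt{t_0}$, and let $\bar u=\max\{1,W(x,t_0)\}$. Then $\rho^2\bar u^{N-1}\leq C(\rho^2+\ell^4\rho^{-2})\leq Ct_0$. So for small $\delta$ the cylinder $Q$ lies in $\{t\geq t_0/2\}$, and $u\asymp W\asymp\bar u$ on $Q$. The difference $z=u-W$ solves
\[
u^{N-1}\partial_tz+(n-1)Lz+qz=-\cP[W],
\]
where
\[
q=(N-1)\,\partial_tW\int_0^1(W+sz)^{N-2}ds.
\]
The rescaled norm of $\rho^2q$ is at most $C\rho^2\bar u^{N-1}/t_0\leq C$. By \eqref{Aode},
\begin{equation}\label{PW}
\cP[W]=E_A+(n-1)(L\psi+\lambda\phi^N).
\end{equation}
The last term vanishes if $Y=0$, and lies in $C^{k-2+\alpha}_{-n-2}$ if $Y<0$. The formula
\[
E_A=(N-1)A'\phi\,\psi\int_0^1(A\phi+s\psi)^{N-2}ds
\]
shows that the rescaled H\"older norms of $E_A$ on $Q$ are bounded by $C\sup_QE_A$. Lemma \ref{error} therefore gives
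\[
\rho^2\|\cP[W]\|_{C^{k-2+\alpha}(Q)}\leq C\big(t_0^{-d_*}+\mu\rho^{-2}\big)\leq Ct_0^{-d}\bar u,
\]
where we used that $4d<2$ when $\mu>0$. Since $\sup_Q|z|\leq Ct_0^{-d}\bar u$, \eqref{schauder} yields \eqref{goal}.
\end{proof}

The uniform convergence $u/(1+A\phi)\to1$ follows, because $|v-1|\leq Cr^{-\sigma}\leq C\ell^{-\sigma}(1+A\phi)$.

\begin{proof}[Proof of Corollary \ref{Cgeom}]
Part (1) is immediate from \eqref{negrate}. So is part (2), since Proposition \ref{ell} gives $v(\ell y)\to1$ and $A\phi(\ell y)\to|y|^{2-n}$ in $C^{k+\alpha}_{loc}(\mb R^n\setminus\{0\})$.

For (3), \eqref{negrate} gives $|u|_x\leq Cu(x)$. Hence
\[
|\mathrm{Rm}_{g(t)}|\leq Cr^{-2}u^{-\frac4{n-2}}\leq Cr^2(r+\ell)^{-4}\leq C\ell^{-2}.
\]
The lower bound follows from (2), as the Schwarzschild metric is not flat.

For (4), let $X=1+A\phi$ and $I(f)=\int X^2|\nabla f|^2$. Since $u\asymp X$, the constant $C_{g(t)}$ is comparable to $\sup_f\|Xf\|_{L^{N+1}}^2/I(f)$. For $f=\chi(r/\ell)$ the numerator is at least $cA^2$ and $I(f)\leq C\ell^{n-2}=CA$. This is the lower bound.

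For the upper bound, the Sobolev inequality of $g_0$ gives
\[
\|Xf\|_{L^{N+1}}^2\leq CI(f)+CA^2\int f^2r^{2-2n}.
\]
Fix $r_0$ large. For $\rho\geq r_0$, the Cauchy--Schwarz inequality along rays gives
\[
\int_{S^{n-1}}f(\rho\xi)^2\,d\xi\leq CI(f)\int_0^\infty\frac{s^{1-n}\,ds}{(1+As^{2-n})^2}\leq\frac{CI(f)}A.
\]
Thus $\int_{\{r\geq r_0\}}f^2r^{2-2n}\leq CI(f)/A$. The Poincar\'e inequality on $\{r\leq2r_0\}$, where $X\asymp A$, extends this bound to all of $M$. Hence $C_{g(t)}\leq CA$.
\end{proof}

\subsection{Optimality of $d_*$}

\begin{proof}[End of the proof of Theorem \ref{Tneg}]
We show that each number in the definition of $d_*$ is an obstruction. For $\rho$ large, let $\zeta_\rho=\chi(r/2\rho)-\chi(r/\rho)$, taking $\chi$ nonincreasing. Then $\zeta_\rho\geq0$, $\int\zeta_\rho\asymp\rho^n$ and $\int|L\zeta_\rho|\leq C\rho^{n-2}$. For any positive $U$,
\begin{equation}\label{weak}
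\int_{t_1}^{t_2}\!\!\int\zeta_\rho\,\cP[U]=\frac1N\Big[\int\zeta_\rho U^N\Big]_{t_1}^{t_2}+(n-1)\int_{t_1}^{t_2}\!\!\int UL\zeta_\rho.
\end{equation}

\emph{The bound $d\leq\gamma$.} Two end factors may differ on a compact set. Their profiles then have a relative difference of order $1/A\asymp t^{-\gamma}$. So if $d>\gamma$, the estimate fails for at least one of them.

\emph{The bound $d\leq\frac12$ when $Y<0$.} Take $\rho=\ell(T)\asymp T^{1/4}$ and $[t_1,t_2]=[T,2T]$. Let $U=v+A\phi$. On the support of $\zeta_\rho$ we have $Lv=0$ and $A\phi\asymp1$, so
\[
\cP[U]=\big(U^{N-1}-(A\phi)^{N-1}\big)A'\phi\geq c/T.
\]
Subtract \eqref{weak} for $u$ from \eqref{weak} for $U$. If \eqref{negrate} holds in $L^\infty$, we obtain $c\rho^n\leq CT^{-d}(\rho^n+T\rho^{n-2})$. This forces $d\leq\frac12$.

\emph{The bound $d\leq\frac\tau2$.} We may assume that $\frac\tau2=d_*<\gamma$, since the other cases are covered above. Then $\tau<n-2$. Replace $g_0$ by $(v/(1+r^{-\tau}))^{\frac4{n-2}}g_0$. This metric is $C^{k+\alpha}_{-\tau}$ AF by Proposition \ref{ell}(2), and it has the end factor $1+r^{-\tau}$, which we rename $v$.

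Suppose \eqref{negrate} holds in $L^\infty$ for some $d>\frac\tau2$. We may take $d<\min\{\gamma,1\}$. Let $\rho=\sqrt T$ and $[t_1,t_2]=[0,T]$. On the support of $\zeta_\rho$ we have $A\phi\leq CT^{-\gamma}$, so $|u-v|\leq C(1+t)^{-d}$. Since $\int vL\zeta_\rho=0$, \eqref{weak} for $u$ gives
\[
\int\zeta_\rho\,(u(T)^N-1)\leq C\rho^{n-2}T^{1-d}=C\rho^nT^{-d}.
\]
But $u(T)\geq v-CT^{-d}\geq1+cT^{-\tau/2}$ on this support. This is a contradiction for large $T$.
\end{proof}

\appendix

\section{Conformal deformations}\label{elliptic}

Here we prove Proposition \ref{ell}. Fix $0<\sigma<\tau_0$ and $0<\epsilon<\min\{\tau,1\}$. For large $r_0$, the function $1+r^{-\sigma}$ is a supersolution of $L$ on $\{r\geq r_0\}$. So the maximum principle for $L$ holds there, for functions tending to zero at infinity. Besides \eqref{power}, we use the barriers
\begin{equation}\label{barriers}
\pm L\big(r^{2-n}\mp r^{2-n-\epsilon}\big)\geq c\,r^{-n-\epsilon}\quad\text{for large }r.
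\end{equation}
In each case below, a pointwise bound is upgraded to the stated weighted H\"older bound by elliptic Schauder estimates on the balls $B_x$.

\begin{proof}[Proof of (1)]
For $\tau<n-2$ this is \cite[Proposition 3.2]{CW}. Let $\tau\geq n-2$. The same result gives $z=u_\infty-1\in C^{k+\alpha}_{-\sigma}$. In the coordinates at infinity, with $g=g_0$,
\[
\Delta_0z=V+O(r^{-n-\sigma})=c_n\partial_i(\partial_jg_{ij}-\partial_ig_{jj})+O(r^{-n-\sigma}).
\]
Extend $z$ to $\mb R^n$ and put $F=-\Delta_0z$. Then $|F|\leq C(1+|x|)^{-n}$. By the divergence theorem, $\int_{|y|\leq\rho}F$ is bounded independently of $\rho$.

Write $z$ as the Newtonian potential of $F$. The region $|y|\geq|x|/2$ contributes $O(|x|^{2-n})$. On $|y|\leq|x|/2$ we have $|x-y|^{2-n}=|x|^{2-n}+O(|y||x|^{1-n})$, so this region also contributes $O(|x|^{2-n})$. Hence $z=O(r^{2-n})$.
\end{proof}

\begin{proof}[Proof of (2)]
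For large $r_0$, the positive functions $1-r^{-\sigma}$ and $1+r^{-\sigma}$ are a subsolution and a supersolution of $L$ on $\{r\geq r_0\}$. There is a solution between them, and a positive extension to $M$ gives an end factor. Any end factor satisfies $L(v-1)=-V$ near infinity. Comparison with $\pm Cr^{-s}$ gives $|v-1|\leq Cr^{-s}$ whenever $0<s\leq\tau$ and $s<n-2$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\dot H^1$ be the completion of $C_c^\infty(M)$ in the norm $\|\nabla f\|_{L^2}$, and let $\mathcal E(f)=\int|\nabla f|^2+Vf^2$. Since $V\in L^{n/2}$, the form $\int Vf^2$ is weakly continuous on $\dot H^1$.

A minimizing sequence for $Y$ is bounded in $\dot H^1$. Let $f$ be a weak limit. If $f=0$, then $Y\leq0$ forces the gradients to tend to zero in $L^2$, contradicting the Sobolev inequality. So $0<\|f\|_{L^{N+1}}\leq1$ and $\mathcal E(f)\leq c_nY\leq0$. It follows that $\phi=|f|$ is a minimizer. Thus $L\phi=-\mu\phi^N$, with $\mu\geq0$ vanishing exactly when $Y=0$.

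As $L\phi\leq0$, the local estimate for subsolutions gives $\phi\leq Cr^{-\frac{n-2}2}$. Hence $\phi$ is a classical solution, and it is positive by the strong maximum principle. By \eqref{barriers}, $\phi\leq Cr^{2-n}$. Then $\mu\phi^{N-1}=O(r^{-4})$, so \eqref{barriers} also holds for $L+\mu\phi^{N-1}$, and $\phi\geq cr^{2-n}$.

Now $\phi\in C^{k+\alpha}_{2-n}$ and $\Delta_0\phi=O(r^{-n-\epsilon})$. The Newtonian potential gives $\phi=br^{2-n}+O(r^{2-n-\epsilon})$, where $b>0$. Divide $\phi$ by $b$ and adjust $\mu$.
\end{proof}

\begin{proof}[Proof of (4)]
If $Y<0$, take $\psi=v+K\phi$ with $K$ large. This works because $Lv$ has compact support.

Let $Y=0$. The operator $L:\dot H^1\to(\dot H^1)^*$ is symmetric, and is a compact perturbation of the isomorphism $-\Delta$. Since $\mathcal E\geq0$, if $f$ lies in its kernel then so does $|f|$. So nonzero elements of the kernel have no zeros, and the kernel is spanned by $\phi$. By Green's formula,
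\[
\int\phi\,Lv=\lim_{\rho\to\infty}\int_{\{r=\rho\}}(v\,\partial_\nu\phi-\phi\,\partial_\nu v)=-(n-2)\omega=-\lambda\int\phi^{N+1}.
\]
The Fredholm alternative therefore provides $z\in\dot H^1$ with $Lz=-\lambda\phi^N-Lv=O(r^{-n-2})$. Local estimates give $z\to0$ at infinity, and then \eqref{barriers} gives $z=O(r^{2-n})$. Take $\psi=v+z+K\phi$, with $K$ so large that $\psi>0$.
\end{proof}

\section{The heat kernel}

Let $p_s(x,y)$ be the heat kernel of $g_\infty$. The manifold $(M,g_\infty)$ is locally uniformly bi-Lipschitz to Euclidean space and roughly isometric to $\mb R^n$. It therefore satisfies volume doubling and the scale invariant Poincar\'e inequality \cite{CSC}, with balls of radius $\rho$ having volume $\asymp\rho^n$. By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter 5]{SC}, the kernel has total mass one and satisfies
\begin{equation}\label{gauss}
cs^{-\frac n2}e^{-C\dist(x,y)^2/s}\leq p_s(x,y)\leq Cs^{-\frac n2}e^{-c\dist(x,y)^2/s}.
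\end{equation}
Moreover $|p_s(x,y)-p_s(x',y)|\leq Cs^{-\frac n2}(\dist(x,x')/\sqrt s)^\beta$ for some $\beta>0$.

\begin{Lem}
If $f\in L^1(M)$, then as $s\to\infty$, uniformly on $M$,
\begin{equation}\label{llt}
P_sf=(4\pi s)^{-\frac n2}e^{-r^2/4s}\int f\,dV_{g_\infty}+o(s^{-\frac n2}).
\end{equation}
\end{Lem}

\begin{proof}
Fix $y$, and consider $\Lambda^np_{\Lambda^2s}(\Lambda\xi,y)$ for $\xi\in\mb R^n\setminus\{0\}$ and $s>0$. As $\Lambda\to\infty$, these functions subconverge locally uniformly to a solution of the Euclidean heat equation on $\{\xi\neq0\}$, dominated by a Gaussian. The limit is bounded near $\xi=0$ for $s>0$, so it solves the equation there too. By \eqref{gauss} it has mass one and tends to the Dirac mass at the origin as $s\to0$. Hence it is the Euclidean heat kernel.

The Gaussian bound and the H\"older estimate control the regions $r\gg\Lambda$ and $r\ll\Lambda$ respectively. Therefore
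\[
\sup_x\big|s^{\frac n2}p_s(x,y)-(4\pi)^{-\frac n2}e^{-r(x)^2/4s}\big|\to0\quad\text{as }s\to\infty.
\]
This supremum is bounded independently of $y$ and $s$, so \eqref{llt} follows by dominated convergence.
\end{proof}

\end{document}
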